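\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\title{Sharp uniqueness results for the Fredholm equation of Brownian stopping problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
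The continuation set of the Brownian stopping problem
\[V(t,x)=\sup_{t\le\tau\le0}\E_{(t,x)}[g(\tau,W_\tau)]\]
satisfies a Fredholm type integral equation. Christensen and Fischer showed that this equation determines the set for one-dimensional, one-sided, discounted problems with bounded boundary. We prove uniqueness in every dimension and for time-dependent payoffs, among sets without holes whose complement contains a linearly moving half-space. Under a Gaussian growth condition, a cone with opening angle at least $\pi/2$ is enough. Both angles, $\pi$ and $\pi/2$, are optimal, and holes cannot be allowed. In dimension one we find exactly which sequences of parameters suffice. For the case of cones we prove backward uniqueness for the heat equation down to the critical angle $\pi/2$, a result announced without proof by Gurarii and Matsaev.
\end{abstract}

\section{Introduction}
We study the optimal stopping problem
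\begin{equation}\label{eq:sp}
V(t,x)=\sup_{t\le\tau\le0}\E_{(t,x)}[g(\tau,W_\tau)],\qquad t\le0,\ x\in\R^n,
\end{equation}
where $W$ is a standard Brownian motion in $\R^n$ with $W_t=x$. Write $\A=\partial_t+\frac12\Delta$ and let $C=\{V>g\}$ be the continuation set. Usually $C$ is described by a nonlinear Volterra equation, for which uniqueness goes back to Peskir \cite{P}. Christensen and Fischer \cite{CF} found that $C$ also satisfies
\begin{equation}\label{eq:intro}
\int_C e^{c\cdot y+\frac{|c|^2}{2}s}\,(-\A g)(s,y)\,d(s,y)=0
\end{equation}
for suitable $c\in\R^n$. Here the kernel has no singularity and does not depend on the unknown set.

They proved that \eqref{eq:intro} determines $C$ if $n=1$, $g=e^{-rt}h(x)$ and $C=\{x<b(t)\}$ with $b$ bounded, continuous and monotone. They indicated that some of the conditions on $b$ can be relaxed, and left uniqueness in the general setting open. Their method was carried over to one-dimensional first passage times in \cite{CFH}. The closest result in several dimensions is for perpetual problems. There, Christensen, Crocce, Mordecki and Salminen \cite{CCMS} treat the analogous equation for bounded sets with connected complement.

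This paper treats the uniqueness question in all dimensions. Section \ref{sec:rep} fixes the setting and derives \eqref{eq:intro} in the form we need. The main result is Theorem \ref{th:main} in Section \ref{sec:uni}. It states that \eqref{eq:intro} characterizes $C$ among sets without holes whose complement contains a half-space receding at most linearly as $t\to-\infty$. No discounting, monotonicity or boundedness is needed, and any open set of admissible parameters $c$ suffices. If the negative part of the integral in \eqref{eq:intro} grows at most like $e^{M|c|^2}$, the half-space can be replaced by a circular cone of opening angle $\theta\ge\pi/2$.

The case of cones leads to backward uniqueness for the heat equation without boundary conditions. This property is known for half-spaces \cite{ESS}, for $\theta>109.5^\circ$ \cite{LS}, for $\theta>99^\circ$ \cite{WW} and, in the plane, down to about $95^\circ$ \cite{R}. These results also allow lower order terms. An example of Escauriaza, reported in \cite{LS}, shows that the property fails for $\theta<90^\circ$. For the heat equation itself, Gurarii and Matsaev \cite{GM} stated that it holds for all $\theta\ge90^\circ$, but according to \cite{E,LS,R} no proof was published. We give one in Section \ref{sec:bu}, see Theorem \ref{th:bu}.

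In Section \ref{sec:non} we show that the hypotheses are sharp. Uniqueness fails for every $\theta<\pi$ without the growth condition, and for every $\theta<\pi/2$ with it. It also fails for sparse sequences of parameters and for continuation sets with a hole. Section \ref{sec:con} lists what remains open.

\section{Fredholm representation}\label{sec:rep}

\subsection{The setting}
Let $H=(-\infty,0)\times\R^n$ and $S=H\setminus C$. Complements and closures of space-time sets are taken in $H$, and $C_t$ is the section of $C$ at time $t$. We write $x=(x_1,x')$ and
\[p(T,x)=(2\pi T)^{-n/2}e^{-\frac{|x|^2}{2T}},\qquad k_c(s,y)=e^{c\cdot y+\frac{c\cdot c}{2}s}.\]
The potential of a signed Radon measure $\mu$ on $H$ is
\[G\mu(t,x)=\int_{\{s>t\}}p(s-t,y-x)\,\mu(ds,dy).\]
Absolutely continuous measures are identified with their densities.

Suppose that $\int k_c\,d|\mu|<\infty$ for some $c\in\R^n$. If $(t,x)$ stays in a compact subset of $H$ and $(s,y)$ stays away from $(t,x)$, the kernel of $G$ and its derivatives are bounded by multiples of $k_c(s,y)$. Hence $\A G\mu=0$ off the support of $\mu$, and there $G\mu$ is real analytic in $x$. If moreover $\mu$ has a locally bounded density, then $G|\mu|$ is finite, $G\mu$ is continuous, and $\A G\mu=-\mu$ in the sense of distributions. With $G\mu(0,\cdot)=0$, the strong Markov property then gives
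\begin{equation}\label{eq:dynkin}
G\mu(t,x)=\E_{(t,x)}\Big[G\mu(\tau,W_\tau)+\int_t^\tau\mu(s,W_s)\,ds\Big]
\end{equation}
for all stopping times $t\le\tau\le0$.

The following assumptions hold throughout.

\begin{assumptions}\label{as}~
\begin{itemize}
\item The distribution $m=-\A g$ is a signed Radon measure on $H$, and its positive part $m^+$ has a locally bounded density.
\item The function $u=V-g$ is continuous, $m^-(S)=0$, and
\begin{equation}\label{eq:eep}
u=-G(\ind_Cm)
\end{equation}
with an absolutely convergent integral.
\end{itemize}
\end{assumptions}

Equation \eqref{eq:eep} is the early exercise premium representation, which is also the starting point of \cite{CF}. The measure $m^-$ may be singular, so convex kinks as in the American put are allowed.

We call $g$ \emph{smooth} if it is $C^\infty$ on $(-\infty,0]\times\R^n$ and all its derivatives grow at most polynomially in $x$, locally uniformly in $t$. Then $m$ has the density $f=-\A g$, and
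\begin{equation}\label{eq:running}
u(t,x)=\sup_{t\le\tau\le0}\E_{(t,x)}\Big[-\int_t^\tau f(s,W_s)\,ds\Big],
\end{equation}
so that $\{f<0\}\subset C$. It is classical that in this case $u$ is continuous, the entrance time to $S$ is optimal, the weak derivatives $\partial_tu$ and $D_x^2u$ are locally bounded, and $\A u=\ind_Cf$ a.e., see \cite[Chapters 3 and 4]{K}. By It\^o's formula, smooth payoffs satisfy Assumptions \ref{as}. We will use a standard barrier argument.

\begin{lemma}\label{lem:barrier}
Let $g$ be smooth, $\eta,R>0$ and $r\ge0$. If $f\ge\eta e^{-rs}$ and $u\le\eta R^2e^{-rs}/n$ on $\{(s,y):t\le s<0,\ |y-x|\le R\}$, then $(t,x)\in S$.
\end{lemma}

\begin{proof}
On this cylinder, $\varphi=\eta e^{-rs}|y-x|^2/n$ satisfies $\A\varphi\le f$. Stop when the process enters $S$, reaches distance $R$ from $x$, or reaches time $0$. At that time $\tau$ we have $u\le\varphi$, so
\[u(t,x)=\E\Big[u(\tau,W_\tau)-\int_t^\tau f\,ds\Big]\le\E\Big[\varphi(\tau,W_\tau)-\int_t^\tau\A\varphi\,ds\Big]=\varphi(t,x)=0.\qedhere\]
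\end{proof}

\subsection{Moving cones}
For a unit vector $\ee$ and $0<\theta\le\pi$, let $\Gamma=\{x:x\cdot\ee>|x|\cos(\theta/2)\}$ be the cone with axis $\ee$ and opening angle $\theta$. It is a half-space if $\theta=\pi$, and a half-line if $n=1$. A \emph{moving cone} is a set
\[K=\{(t,x)\in H:x\in(A+B|t|)\ee+\Gamma\},\qquad A,B\ge0.\]
The parameters belonging to $K$ are the $c\in B\ee+\Gamma$. For these we set
\[d(c)=\dist(c-B\ee,\R^n\setminus\Gamma),\qquad Q_T\mu(c)=\frac{G\mu(-T,Tc)}{p(T,Tc)}.\]

\begin{lemma}\label{lem:kernel}
Let $\mu$ vanish on $K$, let $c\in B\ee+\Gamma$ and $\int k_c\,d|\mu|<\infty$. If $Td(c)>4A$ and $Td(c)^2\ge1$, then $(-T,Tc)\in K$ and
\[|Q_T\mu(c)|\le M_n\int k_c\,d|\mu|,\]
where $M_n$ depends only on $n$. Moreover, $Q_T\mu(c)\to\int k_c\,d\mu$ as $T\to\infty$.
\end{lemma}

\begin{proof}
For $-T<s<0$, completing the square gives
\begin{equation}\label{eq:ratio}
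\frac{p(T+s,y-Tc)}{p(T,Tc)}=k_c(s,y)\Big(\frac T{T+s}\Big)^{n/2}\exp\Big(-\frac{|y+sc|^2}{2(T+s)}\Big).
\end{equation}
The factor after $k_c$ tends to $1$ as $T\to\infty$, and it is at most $2^{n/2}$ if $|s|\le T/2$.

If $(s,y)\notin K$, then $y-(A+B|s|)\ee\notin\Gamma$, while $|s|(c-B\ee)$ has distance $|s|d(c)$ from $\R^n\setminus\Gamma$. Hence $|y+sc|\ge|s|d(c)-A$. This shows that $(-T,Tc)\in K$. For $|s|>T/2$ it gives $|y+sc|\ge Td(c)/4$, so the factor is at most $\sup_{\xi\ge1}\xi^{n/2}e^{-\xi/32}$. The limit follows by dominated convergence.
\end{proof}

We say that a Borel set $D\subset H$ \emph{solves the Fredholm equation at $c$} if
\begin{equation}\label{eq:fred}
\int_Dk_c\,dm=0
\end{equation}
with an absolutely convergent integral. All integrability conditions will be expressed through the known function
\[I(c)=\int_Hk_c\,dm^-.\]
The next proposition is the representation theorem of \cite{CF} in our setting.

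\begin{proposition}\label{pr:rep}
If $K\subset S$, then $C$ solves \eqref{eq:fred} at every $c\in B\ee+\Gamma$ with $I(c)<\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:eep}, $Q_T(\ind_Cm^+)(c)=Q_Tm^-(c)$ for large $T$. The right-hand side tends to $I(c)$. By \eqref{eq:ratio} and Fatou's lemma, $\int_Ck_c\,dm^+<\infty$. So Lemma \ref{lem:kernel} applies to the left-hand side as well.
\end{proof}

\section{Backward uniqueness in a right-angled cone}\label{sec:bu}
In this section $\Gamma=\{x:x_1>|x'|\}$ and $\Sigma=\{z\in\mathbb C\setminus\{0\}:|\arg z|<\pi/4\}$. The proofs in \cite{ESS,LS,R,WW} use Carleman estimates. We argue differently. We take the Laplace transform in time, continue it to the complex points $z\ee_1$ with $z\in\Sigma$, and couple the Laplace variable to $z$ by $\lambda=\kappa^2z^2$. The resulting function of $z$ turns out to be small near both edges of $\Sigma$. This is due to the following lemma, in which the square root of $\eps$ is what allows us to reach the critical angle.

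\begin{lemma}\label{lem:geo}
Let $0<\eps\le\pi/16$, $\arg z=\pi/4-\eps$ and $\pi/4\le\arg w\le\pi$. Put $R=\sqrt{z-w}\sqrt{z-\bar w}$, with principal branches. Then
\[|R|\ge\tfrac12\sqrt\eps\,|z|\qquad\text{and}\qquad\Im(zR)\ge\tfrac16|zR|.\]
\end{lemma}

\begin{proof}
We have $|z-w|\ge|z|\sin\eps\ge\eps|z|/2$ and $|z-\bar w|\ge\Im z\ge|z|/2$. This gives the first claim.

Since $\arg(-w)\in[-3\pi/4,0]$ and sectors of opening less than $\pi$ are convex cones,
\[\arg(z-w)\in[-3\pi/4,\pi/4],\qquad\arg(z-\bar w)\in[0,3\pi/4].\]
So $\arg R\le\pi/2$. The numbers $z-w$ and $z-\bar w$ have the same real part, and $\Im(z-\bar w)\ge|\Im(z-w)|$. If the real part is non-negative, it follows that $\arg R\ge0$. If it is negative, then $\arg(z-\bar w)>\pi/2$ and hence $\arg R\ge-\pi/8$. Thus $\arg(zR)\in[\pi/16,3\pi/4]$, and $\sin(\pi/16)>1/6$.
\end{proof}

\begin{theorem}\label{th:bu}
Let $v$ be a real solution of $\partial_tv=\Delta v$ in $(-T,0)\times\Gamma$ with $|v(t,x)|\le Me^{M|x|^2}$. If $v(t,x)\to0$ as $t\uparrow0$ for every $x\in\Gamma$, then $v\equiv0$.
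\end{theorem}

\begin{proof}
\emph{Step 1: reductions.} It suffices to show that $v$ vanishes on some interval $(-\delta,0)$, because this can be applied again at the left end of the maximal such interval. Extend $v$ by zero to $t\ge0$. By dominated convergence the extension is a distributional solution, so it is smooth. Adding variables on which $v$ does not depend, we may assume that $n\ge3$ is odd.

For $a>\max(16M,1/T)$ the function
\[(1+at)^{-n/2}\exp\Big(-\frac{a|x|^2}{4(1+at)}\Big)\,v\Big(\frac t{1+at},\frac x{1+at}\Big)\]
solves the heat equation for $t>-1/(2a)$, $x\in\Gamma$, and has Gaussian decay in $x$. After parabolic scaling we may therefore assume that $v$ is defined for $t>-2$ and that $|v|\lesssim e^{-\eta|x|^2}$. Here and below $\eta>0$ may decrease from line to line.

We will show that $v(t,x_0+\ee_1)=0$ for all $x_0\in5\ee_1+\Gamma$ and $-1/32<t<0$. By analyticity in $x$, this is enough. Replace $v$ by $v(\cdot,x_0+\cdot)$, which is defined within distance $3$ of $\Gamma$. By interior estimates, $|v|+|\nabla v|\lesssim e^{-\eta|x|^2}$ for $t\ge-1$ and $\dist(x,\Gamma)\le2$.

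\emph{Step 2: the Laplace transform.} Choose a smooth $\chi$ with bounded derivatives such that $\chi=1$ within distance $1$ of $\Gamma$ and $\chi=0$ beyond distance $2$. Put
\[v_0=\chi v(-1,\cdot),\qquad\Psi=e^{\Delta/2}v_0,\qquad J(\lambda,y)=\int_{-1}^0e^{\lambda t}(\partial_t-\Delta)(\chi v)(t,y)\,dt.\]
Then $J(\lambda,y)=0$ if $\dist(y,\Gamma)<1$. The function $\Psi$ is entire, and
\begin{equation}\label{eq:JPsi}
|J(\lambda,y)|\lesssim e^{-\eta|y|^2}\quad(\Re\lambda\ge0),\qquad|\Psi(x+i\xi)|\lesssim e^{|\xi|^2/2-\eta|x|^2}.
\end{equation}
The second bound holds because $\Psi$ is the convolution of $v_0$ with $(2\pi)^{-n/2}e^{-x\cdot x/2}$. Define
\[Y(\lambda,\cdot)=\int_{-1}^0e^{\lambda t}\chi v(t,\cdot)\,dt-\int_{-1}^{-1/2}e^{\lambda t}e^{(t+1)\Delta}v_0\,dt.\]
Since $v(0,\cdot)=0$, integration by parts gives $(-\Delta-\lambda)Y=J+e^{-\lambda/2}\Psi$.

For odd $n\ge3$ and $\Im k>0$, the kernel of $(-\Delta-k^2)^{-1}$ is $E_k(|x-y|)$, where $E_k(R)=R^{2-n}P(kR)e^{ikR}$ with a polynomial $P$. As $Y(\lambda,\cdot)\in L^2(\R^n)$, we obtain
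\begin{equation}\label{eq:green}
Y(k^2,x)=\int E_k(|x-y|)J(k^2,y)\,dy+e^{-k^2/2}\int E_k(|y|)\Psi(x-y)\,dy.
\end{equation}
Because of the Gaussian decay in $y$, both sides are entire in $k$. So \eqref{eq:green} also holds for real $k$.

\emph{Step 3: continuation to $\Sigma$.} Let $\dist(y,\Gamma)\ge1$ and $w=y_1+i|y'|$. Then $w$ and $\bar w$ have distance at least $1$ from $\Sigma$. For $z\in\overline\Sigma$, neither $z-w$ nor $z-\bar w$ lies in $(-\infty,0]$. Hence $R(z,y)=\sqrt{z-w}\sqrt{z-\bar w}$ is holomorphic near $\overline\Sigma$. It satisfies $1\le|R|\le|z|+|y|$, and $R=|z\ee_1-y|$ for $z>0$. For $\kappa>0$ put
\[F(z)=\int E_{\kappa z}(R(z,y))J(\kappa^2z^2,y)\,dy+e^{-\kappa^2z^2/2}\int E_{\kappa z}(|y|)\Psi(z\ee_1-y)\,dy.\]
By \eqref{eq:JPsi}, $F$ is holomorphic in $\Sigma$, continuous on $\overline\Sigma$, and $|F(z)|\le e^{M_\kappa(1+|z|^2)}$ for some $M_\kappa$. For $z>0$, \eqref{eq:green} shows that $F(z)=Y(\kappa^2z^2,z\ee_1)$, which is real. So $F(\bar z)=\overline{F(z)}$.

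\emph{Step 4: the estimate near the edges.} For large $\kappa$, define $\eps\in(0,\pi/16]$ by $\kappa^2\sin2\eps=2$. Then $\kappa\sqrt\eps\ge1$. Let $\arg z=\pi/4-\eps$ and $k=\kappa z$, so that $\Re k^2=2|z|^2$. The implied constants below do not depend on $\kappa$.

By Lemma \ref{lem:geo}, $\Im(kR)\ge|kR|/6$ and $|kR|\ge|z|^2/2$. Together with $|R|\ge1$ this gives
\[|E_k(R)|\lesssim e^{-|kR|/8}\le e^{-|z|^2/16}.\]
So the first term of $F$ is $\lesssim e^{-|z|^2/16}$. Since $\Im k\ge|k|/2$, we also have $|E_k(|y|)|\lesssim|y|^{2-n}$. By \eqref{eq:JPsi}, the second term is $\lesssim e^{-|z|^2}e^{|z|^2/2}$. Therefore
\[\big|F(z)e^{\kappa^2z^2/32}\big|\lesssim1\]
on this ray, and by symmetry on the conjugate ray. The sector between them has opening less than $\pi/2$, and the function has order at most $2$. By the Phragm\'en--Lindel\"of principle the same bound holds inside. At $z=1$ we get
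\[|Y(\lambda,\ee_1)|\lesssim e^{-\lambda/32}\qquad\text{for all large }\lambda=\kappa^2.\]

\emph{Step 5: conclusion.} The times $t\le-1/32$ contribute $O(e^{-\lambda/32})$ to $Y(\lambda,\ee_1)$. Hence
\[\lambda\mapsto\int_{-1/32}^0e^{\lambda(t+1/32)}v(t,\ee_1)\,dt\]
is bounded on the positive axis. It is entire of exponential type and bounded for $\Re\lambda\le0$. By the Phragm\'en--Lindel\"of principle in the two remaining quadrants it is bounded, hence constant. Letting $\lambda\to-\infty$ shows that it is zero. So $v(t,\ee_1)=0$ for $-1/32<t<0$.
\end{proof}

\section{Uniqueness}\label{sec:uni}
We first specify the parameters at which the equation is imposed, and then the competing sets.

\begin{definition}\label{def:pair}
Let $K$ be a moving cone and let $U\subset B\ee+\Gamma$ be a set on which $I$ is finite. We call $(K,U)$ a \emph{test pair} if one of the following holds.
\begin{itemize}
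\item[(P1)] $\theta=\pi$, and $U$ is open and non-empty.
\item[(P2)] $n=1$, and $U=\{c_j\ee:j\ge1\}$ with $c_1<c_2<\dots\to\infty$ and $\sum_jc_j^{-2}=\infty$.
\item[(P3)] $\theta\ge\pi/2$, $U=N\ee+\Gamma$ for some $N\ge B$, and $I(c)\le Me^{M|c|^2}$ on $U$ for some $M$.
\end{itemize}
\end{definition}

\begin{definition}\label{def:adm}
Let $K$ be a finite union of moving cones. For $D\subset H$, let $O_D$ be the set of points that can be joined to $K$ by a path in the interior of $D^c$ along which time is constant. A Borel set $D$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $m^-(D^c)=0$,
\item[(A2)] $D\cap K=\emptyset$,
\item[(A3)] almost every point of $D^c$ lies in $\overline{O_D}$.
\end{itemize}
\end{definition}

Condition (A1) says that $D$ contains the region where continuation is known to be optimal in advance. It corresponds to the positivity of the boundaries in \cite{CF}. Condition (A3) says that the sections $D_t$ have no holes.

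\begin{remark}
We follow the plan used for perpetual problems in \cite{CCMS}: return from the Martin kernel to the Green kernel, and then apply the comparison argument of \cite{P}. For the first part, \cite{CCMS} uses Helgason's support theorem for bounded sets. We use Fourier and Laplace transforms for half-spaces, where these are the customary tools (cf.\ the introduction of \cite{LS}), and Theorem \ref{th:bu} for cones.
\end{remark}

Given a second solution $D$, we proceed as follows.
\begin{enumerate}
\item The potentials of $\ind_Dm$ and $\ind_Cm$ agree on $K$ (Lemmas \ref{lem:half} and \ref{lem:cone}).
\item By analytic continuation, the potential of $\ind_Dm$ vanishes on $\overline{O_D}$.
\item Three applications of \eqref{eq:dynkin} show that the potentials agree everywhere.
\end{enumerate}

\begin{lemma}\label{lem:half}
Let $(K,U)$ be of type (P1) or (P2). Let $\mu$ have a locally bounded density that vanishes on $K$. If $\int k_c\,d|\mu|<\infty$ and $\int k_c\,d\mu=0$ for all $c\in U$, then $G\mu=0$ on $K$.
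\end{lemma}

\begin{proof}
Assume $\ee=\ee_1$. Pick a point $(B+a,\zeta)\in U$, where $a>0$ and $\zeta\in\R^{n-1}$, and put $b=(B,\zeta)$. Let $\tilde\mu$ be the image of $k_b\mu$ under $(s,y)\mapsto(s,y+sb-A\ee_1)$. A direct calculation gives
\[\int k_c\,d\tilde\mu=e^{-Ac\cdot\ee_1}\int k_{c+b}\,d\mu,\qquad G\tilde\mu(t,x+tb-A\ee_1)=k_b(t,x)\,G\mu(t,x).\]
We may thus assume that $A=B=0$, that $\mu$ is carried by $\{y_1\le0\}$, and that $a\ee_1\in U$. We claim that there is $\lambda_0\ge a^2/2$ such that
\begin{equation}\label{eq:vanish}
\int e^{\lambda s+\omega y_1+i\xi\cdot y'}\,d\mu=0,\qquad\omega=\sqrt{2\lambda+|\xi|^2},
\end{equation}
for all $\lambda>\lambda_0$ and $\xi\in\R^{n-1}$.

In case (P2), the integral is a bounded holomorphic function of $\lambda$ in the half-plane $\Re\lambda>a^2/2$, since $\Re\sqrt{2\lambda}>a$ there. It vanishes at the points $c_j^2/2$. The shift by $B$ has not affected the divergence of $\sum c_j^{-2}$, so these zeros violate the Blaschke condition. This proves \eqref{eq:vanish}.

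In case (P1), choose $\rho>0$ so small that $U$ contains $\sqrt{a^2+2\rho^2}\,\ee_1$ and all $a\ee_1\pm\rho\ee_j$, $j\ge2$. With $2\lambda_0=a^2+\rho^2$, the function $\exp(\lambda_0s+ay_1+\rho\max_{j\ge2}|y_j|)$ is then $|\mu|$-integrable. On $\{y_1\le0\}$ it dominates $|k_c|$ for all $c$ in
\[\Omega=\Big\{c\in\mathbb C^n:\Re c_1>a,\ \sum_{j\ge2}|\Re c_j|<\rho,\ |\Re c|^2-|\Im c|^2>2\lambda_0\Big\}.\]
So $c\mapsto\int k_c\,d\mu$ is holomorphic on $\Omega$. The set $\Omega$ is connected: shrink $\Im c$ to zero, increase $c_1$, and then shrink $c'$ to zero. It contains a non-empty open subset of $U$. Hence the function vanishes on $\Omega$, and $c=(\omega,i\xi)$ gives \eqref{eq:vanish}.

For $x_1>0\ge y_1$, the Fourier transform in the last $n-1$ variables yields
\[\int_0^\infty e^{-\lambda T}p(T,y-x)\,dT=(2\pi)^{1-n}\int_{\R^{n-1}}\frac{e^{-\omega(x_1-y_1)+i\xi\cdot(y'-x')}}{\omega}\,d\xi.\]
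Multiply by $e^{\lambda s}$ and integrate with respect to $\mu$. Fubini's theorem applies because $e^{\lambda s+\omega y_1}\le k_{a\ee_1}(s,y)$ and $e^{-\omega x_1}/\omega$ is integrable in $\xi$. By \eqref{eq:vanish},
\[\int_{-\infty}^0e^{\lambda t}G\mu(t,x)\,dt=0\qquad\text{for all }\lambda>\lambda_0.\]
As $G\mu(\cdot,x)$ is continuous, it vanishes.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $(K,U)$ be of type (P3) and let $\mu$ vanish on $K$. If $\int k_c\,d|\mu|\le2I(c)$ and $\int k_c\,d\mu=0$ for all $c\in U$, then $G\mu=0$ on $K$.
\end{lemma}

\begin{proof}
Fix $T_0>0$. For large $N'\ge N$, the conditions of Lemma \ref{lem:kernel} hold for all $T\ge T_0$ and $c\in N'\ee+\Gamma$. Consider
\[v(\sigma,c)=Q_{1/\sigma}\mu(c),\qquad0<\sigma<1/T_0,\quad c\in N'\ee+\Gamma.\]
This is the Appell transform of $G\mu$. Since $\A G\mu=0$ on $K$, it solves $\partial_\sigma v+\frac12\Delta v=0$. By Lemma \ref{lem:kernel}, $|v|\le2M_nMe^{M|c|^2}$ and $v(\sigma,c)\to0$ as $\sigma\downarrow0$.

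Theorem \ref{th:bu} applies to $(t,x)\mapsto v(-2t,N'\ee+x)$ on the right-angled cone with axis $\ee$. So for $T>T_0$ the function $G\mu(-T,\cdot)$ vanishes on a non-empty open subset of $K_{-T}$. By analyticity it vanishes on all of $K_{-T}$. Finally let $T_0\downarrow0$.
\end{proof}

This brings us to the main result.

\begin{theorem}\label{th:main}
Let Assumptions \ref{as} hold. Let $(K_i,U_i)$ be finitely many test pairs, and put $K=\bigcup_iK_i$ and $U=\bigcup_iU_i$. Suppose that $C$ is admissible. Then $C$ solves the Fredholm equation \eqref{eq:fred} at all $c\in U$, and every admissible set $D$ that does so satisfies
\[|m|(C\triangle D)=0.\]
\end{theorem}

\begin{proof}
The first claim is Proposition \ref{pr:rep}. For the second, put
\[\alpha=\ind_{D\setminus C}m^+,\qquad\beta=\ind_{C\setminus D}m^+,\qquad\mu=\alpha-\beta,\qquad z=G\mu.\]
By (A1), $\mu=\ind_Dm-\ind_Cm$. For $c\in U$ we have $\int_Dk_c\,dm^+=\int_Ck_c\,dm^+=I(c)$. Hence $\int k_c\,d\mu=0$ and $\int k_c\,d|\mu|\le2I(c)$. The density of $\mu$ is locally bounded and vanishes on $K$. So $z$ is continuous, and $z=0$ on $K$ by Lemmas \ref{lem:half} and \ref{lem:cone}.

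By \eqref{eq:eep}, $z-u=G(\ind_Dm)$. This function is continuous, vanishes on $K$, and is analytic in $x$ in the interior of $D^c$. Therefore
\begin{equation}\label{eq:zu}
z=u\ge0\quad\text{on }\overline{O_D}.
\end{equation}

\emph{We have $z\ge0$ on $H$.} Use \eqref{eq:dynkin} with the entrance time to $\overline{O_D}$, truncated at $0$. The terminal term is non-negative by \eqref{eq:zu}. So is the integral, because $\beta=0$ a.e.\ outside $\overline{O_D}$ by (A3).

\emph{We have $z=0$ on $\overline{O_C}$.} Let $(t,x)\in O_C$. By compactness of the connecting path, there are $\delta>0$, a connected open set $\Omega\ni x$ and $x_0\in\Omega$ such that $[t-\delta,t]\times\Omega\subset S$ and $(t-\delta,x_0)\in K$. Start the process at $(t-\delta,x_0)$, let $\sigma$ be its exit time from $\Omega$, and use \eqref{eq:dynkin} with $\sigma\wedge t$. Since $z\ge0$ and $\beta=0$ on $S$,
\[0=z(t-\delta,x_0)\ge\E_{(t-\delta,x_0)}\big[z(t,W_t)\ind_{\{\sigma>t\}}\big].\]
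Brownian motion killed outside $\Omega$ has a strictly positive transition density on $\Omega$. So $z(t,x)=0$, and the claim follows by continuity.

\emph{We have $z\le0$ on $H$.} Use \eqref{eq:dynkin} with the entrance time to $\overline{O_C}$, truncated at $0$. The terminal term is zero, and $\alpha=0$ a.e.\ outside $\overline{O_C}$ by (A3).

Thus $z\equiv0$ and $\alpha-\beta=-\A z=0$. As $\alpha$ and $\beta$ are mutually singular, both vanish. By (A1), also $m^-(C\triangle D)=0$.
\end{proof}

\begin{remark}
Condition (A3) holds in the following cases. In each of them, a point of continuity of the boundary function gives an outward ray in the interior of $D^c$.
\begin{itemize}
\item One-sided sets $\{x_1<b(t,x')\}$, where $b$ is a.e.\ continuous and $b\le A+B|t|$. For $n=1$, $B=0$ and $g=e^{-rt}h$, this contains the uniqueness theorem of \cite{CF}.
\item Two-sided sets $\{b_1(t)<x<b_2(t)\}$ in dimension one, where the $b_i$ are a.e.\ continuous and $|b_i|\le A+B|t|$. Here one uses two test pairs, with $\ee=\pm1$.
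\item Star-shaped sets $\{|x|<b(t,x/|x|)\}$ in dimension $n\ge2$, where $b$ is a.e.\ continuous and $b\le A+B|t|$. Here one pair of type (P1) suffices.
\end{itemize}
If \eqref{eq:fred} is imposed at all large parameters, then $A$ and $B$ may depend on the competitor, since we can pass to the larger values.
\end{remark}

\begin{example}
Let $n\ge2$ and $g=e^{-rt}\sum_ia_ix_i^2$ with $r,a_i>0$. This is the finite horizon version of the main example in \cite{CCMS}. We have $f=e^{-rs}\sum_ia_i(ry_i^2-1)$, and so $u\le e^{-rt}\sum_ia_i/r$ by \eqref{eq:running}. By Lemma \ref{lem:barrier}, the sections $C_t$ lie in a fixed ball.

By \eqref{eq:running} and the monotone coupling of reflected Brownian motions, $e^{rt}u$ is non-increasing in $t$ and in each $|x_i|$. Every point of $S$ is thus the vertex of an outward orthant whose part in $H$ lies in $S$, and (A3) holds. Since $I(c)<\infty$ for $|c|^2>2r$, the equation on any open ball of such parameters characterizes $C$ among the admissible sets.
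\end{example}

\section{Non-uniqueness}\label{sec:non}
Our second solutions are continuation sets of perturbed problems. Let $g$ and $\tilde g$ be smooth payoffs with densities $f$ and $\tilde f=f+\nu$. Objects belonging to $\tilde g$ carry a tilde, while admissibility and \eqref{eq:fred} always refer to $g$. Suppose that $\nu=0$ outside $\tilde C$. Then $f=\tilde f\ge0$ outside $\tilde C$, so $\tilde C$ satisfies (A1). If $k_c\nu$ is integrable and Proposition \ref{pr:rep} applies to $\tilde g$ at $c$, then
\begin{equation}\label{eq:pert}
\int_{\tilde C}k_cf=-\int_Hk_c\nu.
\end{equation}
If $|m|(C\triangle\tilde C)=0$, then \eqref{eq:eep} gives $0\le\tilde u=u-G\nu$. Therefore
\begin{equation}\label{eq:differ}
G\nu>0\text{ at some point of }S\quad\Longrightarrow\quad|m|(C\triangle\tilde C)>0.
\end{equation}

The next lemma provides admissibility. For $\delta\in(0,1]$ put
\[\Lambda=\{(\sigma,v)\in\R\times\R^n:0\le\sigma\le v_1,\ |v'|\le\delta v_1\}.\]

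\begin{lemma}\label{lem:adm}
Let $\Gamma$ have axis $\ee_1$. Let $f$ and $\tilde f=f+\nu$ be smooth and bounded, with bounded derivatives. Assume that both functions are non-decreasing in the directions of $\Lambda$, negative wherever $\nu\ne0$, and at least $1/2$ for $x\in a\ee_1+\Gamma$, for some $a$. Take $g=Gf$ and $\tilde g=G\tilde f$.

Then for every $B>0$ there is an $A$ such that $C$ and $\tilde C$ are admissible. For every $c\in\Gamma$ with $\int k_c(f^-+|\nu|)<\infty$, the set $C$ solves \eqref{eq:fred}, and \eqref{eq:pert} holds.
\end{lemma}

\begin{proof}
We have $\{\nu\ne0\}\subset\{\tilde f<0\}\subset\tilde C$, which gives (A1). By \eqref{eq:running}, $u,\tilde u\le M|t|$ for some $M$. Given $B>0$, choose $A$ so large that for $(t,x)\in K$ the ball of radius $R=\sqrt{2nM|t|}$ about $x$ lies in $a\ee_1+\Gamma$. Lemma \ref{lem:barrier} with $r=0$ gives (A2).

Moving the starting point by an element of $\Lambda$ does not lengthen the horizon in \eqref{eq:running} and does not lower the running cost. So if $(t,x)\in S$, then $((t,x)+\Lambda)\cap H\subset S$. The interior of this set has $(t,x)$ in its closure, and its points are joined to $K$ by rays in direction $\ee_1$. This gives (A3) for $C$, and likewise for $\tilde C$.

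The last claims follow from Proposition \ref{pr:rep}, since every $c\in\Gamma$ lies in $B\ee_1+\Gamma$ for small $B>0$.
\end{proof}

\subsection{The opening angle}
Let $n\ge2$, $\theta<\pi$ and $\gamma=\cot(\theta/2)>0$, so that $\Gamma=\{x_1>\gamma|x'|\}$. Note that $\theta<\pi/2$ means $\gamma>1$. Put $\langle x'\rangle=(1+|x'|^2)^{1/2}$ and $q(x)=x_1-\gamma\langle x'\rangle$.

\begin{lemma}\label{lem:phi}
There is a smooth real function $\phi$ on $(-\infty,0]\times\{q\ge0\}$ with $\A\phi=0$ and $\phi(0,\cdot)=0$, such that $\phi(t_0,x_1\ee_1)>0$ for some $t_0<0$ and all $x_1\ge\gamma$. It can be chosen so that $\phi$ and each of its derivatives is $O(e^{-N|x|})$ for every $N$, uniformly in $t$. If $\gamma>1$, the bound $O(e^{-\eta|x|^2})$ can be achieved for some $\eta>0$.
\end{lemma}

\begin{proof}
Write $T=-t$. On $\{q\ge0\}$ we have $x_1\ge\gamma$ and $|x'|\le x_1/\gamma$. Let $\ell_R$ be the path from $\infty-i\pi$ via $R-i\pi$ and $R+i\pi$ to $\infty+i\pi$, and put
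\[Z(T,\xi)=\frac1{2\pi i}\int_{\ell_R}\exp\big(e^\zeta+i\zeta\xi-\zeta^2T/2\big)\,d\zeta.\]
On the horizontal parts $e^\zeta=-e^{\Re\zeta}$. So the integral converges, does not depend on $R$, and satisfies $\partial_TZ=\frac12\partial_\xi^2Z$. At $T=\xi=0$ the horizontal parts cancel, and the mean value property gives $Z(0,0)=1$. For $L>0$, take $R^2=\pi^2+2L^2$. This shows that $Z$ and each of its derivatives is $O(e^{\pi|\xi|-L^2T})$ for $T\ge0$. Now let
\[\phi=T^{-1/2}e^{-x_1^2/(2T)}\Re Z(T,x_2).\]
For $x_1\ge\gamma$, the heat kernel factor and its derivatives are $O(e^{-x_1^2/(4T)})$. Since $x_1^2/(4T)+L^2T\ge Lx_1$ and $L$ is arbitrary, $\phi$ has the stated decay. It is positive on the axis for small $T>0$.

For $\gamma>1$ we use a relative of Escauriaza's example. Choose $a,b>0$ with $a^2-b^2=1$ and $b/a>1/\gamma$. Put $X=ax_1+ibx_2$ and $Y=bx_1+iax_2$. On holomorphic functions of $(X,Y)$ we have $\Delta=\partial_X^2-\partial_Y^2$. Hence
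\[\phi=\Re\frac1{\sqrt{T(1-T)}}\exp\Big(-\frac{X^2}{2T}-\frac{Y^2}{2(1-T)}\Big)\]
solves $\partial_T\phi=\frac12\Delta\phi$ for $0<T<1$, and it is positive on the axis. Both $\Re X^2$ and $\Re Y^2$ are at least $(b^2-a^2/\gamma^2)x_1^2$. So $\phi$ extends smoothly by zero to $T=0$ and $T\ge1$, and all derivatives have Gaussian decay.
\end{proof}

\begin{theorem}\label{th:angle}
Let $n\ge2$ and $\theta<\pi$. There are a smooth payoff with $I<\infty$ on $\Gamma$, a moving cone of opening angle $\theta$, and a set $D$ with $|m|(C\triangle D)>0$, such that $C$ and $D$ are admissible and solve \eqref{eq:fred} at all $c\in\Gamma$. If $\theta<\pi/2$, one can have in addition $I(c)\le Me^{M|c|^2}$ on $\ee_1+\Gamma$.
\end{theorem}

\begin{proof}
Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Put $\psi=\chi(q)\phi$ and $\nu=-\A\psi$. Then $\nu$ is supported in $\{0\le q\le1\}$ and $G\nu=\psi$. Since $(-\partial_s+\frac12\Delta)k_c=0$, integration by parts gives
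\begin{equation}\label{eq:orth}
\int_Hk_c\nu=0\qquad\text{for all }c\ne0.
\end{equation}
There are no boundary terms, by Lemma \ref{lem:phi} and the decay of $k_c$ as $s\to-\infty$.

Put $L=1+1/\gamma$ and $\rho(x)=x_1+L\langle x'\rangle$. On the support of $\nu$ we have $0<\rho\lesssim1+|x|$. So there is a smooth $h>0$ on $\R$, with bounded derivatives, such that
\[h(\rho(x))\ge4|\nabla_{t,x}\nu(t,x)|\]
and $h$ decays faster than any exponential at $\pm\infty$. If $\gamma>1$, we take $h$ with Gaussian decay. Define
\[\Phi(\rho)=\int_\rho^\infty h(\xi)\,d\xi,\qquad f=(1+\sup\Phi)\,\chi(q-1)-\Phi(\rho).\]

We check the assumptions of Lemma \ref{lem:adm}. Integrating $\partial_{x_1}\nu$ in direction $\ee_1$ gives $|\nu|\le\Phi(\rho)/4$. So $f$ and $f+\nu$ are negative on $\{q\le1\}$. They are at least $1$ on $\{q\ge2\}$, which contains $(2+\gamma)\ee_1+\Gamma$. Take $\delta=\min(1/\gamma,1/(2L))$. In a direction $(\sigma,v)\in\Lambda$, the derivative of $q$ is non-negative and that of $\rho$ is at least $v_1/2$. Hence the derivative of $f$ is at least $h(\rho)v_1/2\ge2v_1|\nabla_{t,x}\nu|$. As $|(\sigma,v)|\le2v_1$, both $f$ and $f+\nu$ are non-decreasing in this direction.

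For $c\in\Gamma$ we have $|c'|\le c_1/\gamma$, so $c\cdot y\le c_1\rho(y)-c_1\langle y'\rangle$. Therefore
\[\int_Hk_c(f^-+|\nu|)\le\frac4{|c|^2}\int_{\R^{n-1}}e^{-c_1\langle y'\rangle}dy'\int_\R e^{c_1\rho}\Phi(\rho)\,d\rho<\infty.\]
If $h$ has Gaussian decay, this is at most $Me^{M|c|^2}$ for $c_1\ge1$.

Let $g=Gf$ and $D=\tilde C$. By Lemma \ref{lem:adm} and \eqref{eq:orth}, both $C$ and $D$ are admissible solutions. For large $x_1$, the point $(t_0,x_1\ee_1)$ lies in $S$, and $G\nu=\phi>0$ there. Now apply \eqref{eq:differ}.
\end{proof}

\subsection{Sequences of parameters}
The divergence condition in (P2) is that of M\"untz's theorem for the exponents $c_j^2$. It is also necessary for our nonlinear equation. In particular, equally spaced parameters do not suffice in the admissible class.

\begin{theorem}\label{th:muntz}
Let $n=1$, $f(s,y)=\tanh y$ and $g=Gf$. Let $0<c_1<c_2<\dots$ with $\sum_jc_j^{-2}<\infty$. Then there are a moving cone and a set $D$ with $|m|(C\triangle D)>0$ such that $C$ and $D$ are admissible and solve \eqref{eq:fred} at all $c_j$.
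\end{theorem}

\begin{proof}
The function
\[\Theta(\lambda)=e^{-\sqrt{1+\lambda}}\prod_j\frac{c_j^2-2\lambda}{c_j^2+2\lambda}\]
is holomorphic for $\Re\lambda>0$, decays there faster than any power, and vanishes exactly at the points $c_j^2/2$. By the Paley--Wiener theorem, $\Theta(\lambda)=\int_{-\infty}^0e^{\lambda s}\varphi(s)\,ds$ for a real smooth $\varphi$ that is bounded with all its derivatives.

Let $\chi\ge0$ be smooth, non-zero and supported in $[-2,-1]$, and put $\nu=\eps\varphi(s)\chi(y)$. For small $\eps>0$, Lemma \ref{lem:adm} applies. By \eqref{eq:pert},
\[\int_{\tilde C}k_cf=-\eps\,\Theta(c^2/2)\int e^{cy}\chi(y)\,dy,\qquad c>0.\]
So $D=\tilde C$ solves \eqref{eq:fred} at the $c_j$ and at no other $c>0$, whereas $C$ solves it at every $c>0$.
\end{proof}

\subsection{Holes}
A hole in a single section of $C$ already destroys uniqueness. The same obstruction appears in Runge's theorem for the heat equation \cite{J}.

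\begin{theorem}\label{th:hole}
Let $g$ be smooth, and let $K\subset S$ be a finite union of moving cones with $\inf_Kf>0$. Suppose that $\partial\Omega\subset C_{t_0}$ and $\Omega\not\subset C_{t_0}$ for some $t_0<0$ and some bounded open $\Omega\subset\R^n$. Then there is an open set $D$ with $|m|(C\triangle D)>0$ that solves \eqref{eq:fred} at all parameters $c$ of these cones with $I(c)<\infty$. It satisfies (A1), and it satisfies (A2) after the constants $A$ are enlarged.
\end{theorem}

\begin{proof}
Pick $x^0\in\Omega\setminus C_{t_0}$. Since $C$ is open, there is $\delta>0$ such that the compact set $\{|t-t_0|\le\delta,\ \dist(x,\partial\Omega)\le\delta\}$ lies in $C$. Let $\varphi$ be of Gevrey order $3/2$, supported in $[t_0-\delta,t_0+\delta]$, with $\varphi(t_0)=1$. Tychonoff's series \cite{T}
\[\phi(t,x)=\sum_{j\ge0}\frac{(-2)^j\varphi^{(j)}(t)}{(2j)!}(x_1-x_1^0)^{2j}\]
is a smooth solution of $\A\phi=0$. Let $\chi$ be smooth, equal to $1$ on $\Omega$ and supported within distance $\delta$ of $\Omega$. Put $\psi=\chi\phi\in C_c^\infty(H)$ and $\tilde g=g+\eps\psi$. Then $\nu=-\eps\A\psi$ has compact support in $C$, $G\nu=\eps\psi$, and $\int k_c\nu=0$ for all $c$.

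We have $|\tilde u-u|\le2\eps\sup|\psi|$. So for small $\eps>0$ the support of $\nu$ lies in $D=\tilde C$, and $\tilde u\le\inf_Kf/n$ on $K$. Enlarge the constants $A$ so that, for $(t,x)$ in the new cones, the cylinder $[t,0)\times\{|y-x|\le1\}$ lies in $K$ and misses the support of $\psi$. By Lemma \ref{lem:barrier}, the new cones are disjoint from $D$. Now \eqref{eq:pert} shows that $D$ solves \eqref{eq:fred}, and \eqref{eq:differ} applies at $(t_0,x^0)$.
\end{proof}

\section{Conclusion}\label{sec:con}
The Fredholm equation characterizes admissible continuation sets in every dimension. For circular cones the range is exact. Uniqueness holds for all payoffs with finite $I$ if and only if $\theta=\pi$, and for all payoffs with Gaussian growth of $I$ if and only if $\theta\ge\pi/2$. In dimension one, an increasing unbounded sequence of parameters suffices for all problems if and only if $\sum c_j^{-2}=\infty$.

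Three questions are not settled here. The first concerns cones that contain no right-angled circular cone, such as the orthant in dimension $n\ge3$. The second concerns degenerate stopping sets that violate (A3) without having a hole, for instance because two parts of a section meet in a single point. Finally, the proof of Theorem \ref{th:bu} uses the explicit resolvent of the Laplacian, so it does not decide the conjecture of \cite{LS} for equations with bounded lower order coefficients.

\begin{thebibliography}{CCMS}
\bibitem[CCMS]{CCMS} S.~Christensen, F.~Crocce, E.~Mordecki and P.~Salminen. On optimal stopping of multidimensional diffusions. \emph{Stochastic Process. Appl.} 129 (2019). arXiv:1611.00959.

\bibitem[CF]{CF} S.~Christensen and S.~Fischer. A new integral equation for Brownian stopping problems with finite time horizon. arXiv:2110.02655.

\bibitem[CFH]{CFH} S.~Christensen, S.~Fischer and O.~Hallmann. Uniqueness of first passage time distributions via Fredholm integral equations. arXiv:2303.05450.

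\bibitem[Ere]{E} A.~Eremenko. Backward uniqueness for the heat equation. Problem note, Purdue University, 2015.

\bibitem[ESS]{ESS} L.~Escauriaza, G.~Seregin and V.~\v{S}ver\'ak. Backward uniqueness for the heat operator in half-space. \emph{Algebra i Analiz} 15 (2003), 201--214.

\bibitem[GM]{GM} V.~P.~Gurarii and V.~I.~Matsaev. Completeness of sequential estimation plans for Wiener processes with drift and some uniqueness theorems. \emph{J. Soviet Math.} 27 (1984). The statement is quoted here from \cite{LS}.

\bibitem[Jon]{J} B.~F.~Jones, Jr. An approximation theorem of Runge type for the heat equation. \emph{Proc. Amer. Math. Soc.} 52 (1975), 289--292.

\bibitem[Kry]{K} N.~V.~Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.

\bibitem[L\v{S}]{LS} L.~Li and V.~\v{S}ver\'ak. Backward uniqueness for the heat equation in cones. \emph{Comm. Partial Differential Equations} 37 (2012), 1414--1429.

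\bibitem[Pes]{P} G.~Peskir. On the American option problem. \emph{Math. Finance} 15 (2005), 169--181.

\bibitem[R\"ul]{R} A.~R\"uland. On the backward uniqueness property for the heat equation in two-dimensional conical domains. \emph{Manuscripta Math.} 147 (2015). arXiv:1310.6655.

\bibitem[Tyc]{T} A.~Tychonoff. Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur. \emph{Mat. Sb.} 42 (1935), 199--216.

\bibitem[WW]{WW} J.~Wu and W.~Wang. On backward uniqueness for the heat operator in cones. arXiv:1310.6249.
\end{thebibliography}

\end{document}
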